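\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\trid}{\triangleright}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Cyclic quandles and finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the axioms, of L.~Vendramin's theorem that the
sizes $n\geq3$ of quandles of cyclic type are exactly the prime powers. The
proof builds a field out of the quandle, so it also identifies these quandles
as Alexander quandles. It uses no theorem on permutation groups and no counting
argument. We also shorten the proof of the companion result on doubly
transitive quandles, which still depends on the classification of finite simple
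groups.
\end{abstract}

\maketitle

\section*{Introduction}

A quandle is a set in which every point carries a symmetry fixing that point.
Quandles come from knot theory, where the finite ones provide computable
invariants. Those of cyclic type, in which each symmetry permutes all the other
points in a single cycle, were classified for prime size by
H.~Tamaru~\cite{Tamaru}. The following statement was conjectured by S.~Kamada,
H.~Tamaru and K.~Wada~\cite{KTW} and is the main theorem of
L.~Vendramin's paper~\cite{V}.

\begin{thm}
\label{thm:size}
An integer $n\geq3$ is the size of a quandle of cyclic type if and only if it is
a prime power.
\end{thm}

The purpose of this note is to give a simpler proof. The same argument gives the
structure of these quandles, which is \cite[Corollary~2]{V} and, for prime power
size, is also due to Wada~\cite{Wada}.

\begin{thm}
\label{thm:structure}
A quandle of cyclic type with $n\geq3$ elements is simple, and it is isomorphic
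to the Alexander quandle $(F,\alpha)$ for a field $F$ with $n$ elements and a
generator $\alpha$ of $F^\times$.
\end{thm}

In \cite{V}, Theorem~\ref{thm:size} is deduced from the structure of doubly
transitive Frobenius groups, and Theorem~\ref{thm:structure} from the
description of simple quandles by Andruskiewitsch and Gra\~na~\cite{AG}. The
first deduction can be made elementary in the classical way: one counts the
elements without fixed points, following Jordan, to get a regular normal
subgroup, and then shows that this subgroup is elementary abelian. Closely
related are the work of S.~K.~Stein~\cite{Stein}, who connects doubly
homogeneous quasigroups with near-fields, and that of
M.~Bonatto~\cite{Bonatto} on doubly homogeneous quandles.

Our proof does not use the inner group at all. We observe that the right
multiplications of the quandle are automorphisms, and define an addition by the
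standard formula of quasigroup theory, familiar from the theorems of
Toyoda~\cite{Toyoda} and Belousov~\cite{Belousov}. The commutative and
associative laws then take one line each, because an automorphism is determined
by its values at two points. The only outside facts needed are that the orders
of finite fields are the prime powers and that their multiplicative groups are
cyclic.

Vendramin also settled a conjecture of Tamaru, see
\cite[Theorem~3 and Corollary~4]{V}.

\begin{thm}
\label{thm:doubly}
If a finite quandle is doubly transitive, then it is of cyclic type, and hence a
simple Alexander quandle.
\end{thm}

For this second result we claim less. We shorten the argument of G.~Robinson
given in \cite{V}, so that its only deep ingredient is one application of the
$Z_p^*$-theorem. For odd $p$ that theorem rests on the classification of finite
simple groups. We can avoid the classification when the symmetries have even
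order, and under the hypothesis of Proposition~\ref{pro:elementary}, but not in
general.

\begin{problem}
Find an elementary proof of Theorem~\ref{thm:doubly}.
\end{problem}

Section~\ref{sec:prelim} contains the definitions.
Theorems~\ref{thm:size} and~\ref{thm:structure} are proved in
Section~\ref{sec:cyclic}. Section~\ref{sec:doubly}, on which they do not depend,
deals with Theorem~\ref{thm:doubly}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{quandle} is a set $X$ with an operation $\trid$ such that each map
$\varphi_x\colon y\mapsto x\trid y$ is an automorphism of $(X,\trid)$ fixing
$x$. Every automorphism $f$ satisfies
\begin{equation}
\label{eq:conj}
f\varphi_xf^{-1}=\varphi_{f(x)}.
\end{equation}
As in \cite{KTW}, we consider finite quandles with at least three elements.

The quandle $X$ is of \emph{cyclic type} if every $\varphi_x$ permutes
$X\setminus\{x\}$ in a single cycle. In that case $x$ is the only fixed point of
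$\varphi_x$. The quandle is \emph{doubly transitive} if its \emph{inner group}
$\Inn(X)$, generated by the $\varphi_x$, is transitive on ordered pairs of
distinct points. It is \emph{simple} if every quandle homomorphism defined on it
is injective or constant.

\begin{exa}
\label{exa:alexander}
Let $F$ be a finite field with at least three elements and let
$\alpha\in F^\times$. The \emph{Alexander quandle} $(F,\alpha)$ is the set $F$
with $x\trid y=(1-\alpha)x+\alpha y$. Here $\varphi_x(x+v)=x+\alpha v$, so this
quandle is of cyclic type precisely when $\alpha$ generates $F^\times$.
\end{exa}

\section{Proofs of Theorems~\ref{thm:size} and~\ref{thm:structure}}
\label{sec:cyclic}

\begin{lem}
\label{lem:cyclic}
Let $X$ be a quandle of cyclic type and let $x\in X$.
\begin{enumerate}
\item[(a)] Two homomorphisms from $X$ to a quandle are equal if they agree at
two distinct points.
\item[(b)] A map $f\colon X\to X$ that commutes with $\varphi_x$ is either
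constant with value $x$ or a power of $\varphi_x$.
\item[(c)] The map $y\mapsto y\trid x$ is a power of $\varphi_x$, and hence an
automorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For any $y\ne x$ we have $X=\{x,\,y,\,x\trid y,\,x\trid(x\trid y),\dots\}$.
Since $x$ is arbitrary, this gives (a).

In (b), the point $f(x)$ is fixed by $\varphi_x$, so $f(x)=x$. Moreover
$f(\varphi_x^i(y))=\varphi_x^i(f(y))$ for all $i$. Thus $f$ is constant if
$f(y)=x$, and $f=\varphi_x^k$ if $f(y)=\varphi_x^k(y)$.

The map in (c) commutes with $\varphi_x$, since
$\varphi_x(y\trid x)=\varphi_x(y)\trid x$. Also $y\trid x\ne x$ for $y\ne x$.
Now apply (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $X$ be of cyclic type with $n$ elements, and choose a point $0\in X$. Put
$\alpha(x)=0\trid x$ and $\beta(x)=x\trid0$. By Lemma~\ref{lem:cyclic}(c),
$\beta$ is a power of $\alpha$. Define
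\[
x+y=\beta^{-1}(x)\trid\alpha^{-1}(y).
\]
Then $x+0=x=0+x$. The maps $z\mapsto x+z$ and $z\mapsto z+x$ are automorphisms
of the quandle, the second by Lemma~\ref{lem:cyclic}(c).

For $x\ne0$ these two automorphisms agree at the distinct points $z=0$ and
$z=x$. By Lemma~\ref{lem:cyclic}(a) they are equal, so $+$ is commutative.
Likewise, for $x\ne0$ the automorphisms
\[
z\mapsto x+(y+z)\qquad\text{and}\qquad z\mapsto(x+y)+z
\]
agree at $z=0$ and, by commutativity, at $z=x$. So $+$ is associative. (Both
laws are trivial for $x=0$.) Negatives exist because $z\mapsto x+z$ is
bijective. Hence $(X,+)$ is an abelian group.

The map $\alpha$ is additive, since it preserves $\trid$ and commutes with
$\beta$. Let $F$ be the ring of endomorphisms of $(X,+)$ that commute with
$\alpha$. By Lemma~\ref{lem:cyclic}(b),
\[
F=\{0,1,\alpha,\dots,\alpha^{n-2}\}.
\]
Thus $F$ is a field with $n$ elements and $\alpha$ generates $F^\times$.

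By definition $x\trid y=\beta(x)+\alpha(y)$, and $x\trid x=x$ forces
$\beta=1-\alpha$. Therefore, for any $u\ne0$ in $X$, the bijection $F\to X$,
$f\mapsto f(u)$, is an isomorphism from the Alexander quandle $(F,\alpha)$ onto
$X$.

Finally, a homomorphism on $X$ that is not injective agrees with a constant
homomorphism at two points, so it is constant by Lemma~\ref{lem:cyclic}(a).
Hence $X$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Theorem~\ref{thm:structure}, the size of a quandle of cyclic type is the
order of a finite field, which is a prime power. Conversely, if $n\geq3$ is a
prime power, take $F=\F_n$ and a generator $\alpha$ of $F^\times$ in
Example~\ref{exa:alexander}.
\end{proof}

\section{Proof of Theorem~\ref{thm:doubly}}
\label{sec:doubly}

In this section $X$ is a doubly transitive quandle with $n$ elements,
$G=\Inn(X)$, and $G_x$ is the stabilizer of $x$. By \eqref{eq:conj} the
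generators $\varphi_x$ of $G$ are conjugate, so they have a common order $e>1$.
Every nontrivial normal subgroup of $G$ is transitive, because $G$ permutes its
orbits.

\begin{lem}
\label{lem:doubly}
The following statements hold.
\begin{enumerate}
\item[(a)] A nontrivial power of $\varphi_x$ is central in $G_x$ and fixes only
$x$.
\item[(b)] If $G$ has a normal subgroup $T$ with $1<|T|\leq n$, then $X$ is of
cyclic type.
\end{enumerate}
\end{lem}

\begin{proof}
A nontrivial power of $\varphi_x$ is central in $G_x$ by \eqref{eq:conj}. Its
fixed points therefore form a proper $G_x$-invariant subset containing $x$,
which must be $\{x\}$.

In (b), $T$ is transitive and hence regular. Since
$\varphi_{t(x)}=t\varphi_xt^{-1}\in T\varphi_x$ for $t\in T$, we get
$G=T\langle\varphi_x\rangle$. So $\langle\varphi_x\rangle=G_x$, and this group
is transitive on $X\setminus\{x\}$.
\end{proof}

The next theorem is due to Glauberman~\cite{Glauberman} for $p=2$. For odd $p$
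it is a consequence of the classification of finite simple groups, see
\cite{GR} and \cite[Remark~7.8.3]{GLS}. We write $O_{p'}(H)$ for the largest
normal subgroup of $H$ of order prime to $p$.

\begin{thm}[$Z_p^*$-theorem]
\label{thm:Zp}
Let $z$ be an element of prime order $p$ in a finite group $H$. If some Sylow
$p$-subgroup contains $z$ and no other $H$-conjugate of $z$, then the image of
$z$ in $H/O_{p'}(H)$ is central.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:doubly}]
Fix $x\in X$ and a power $z$ of $\varphi_x$ of prime order $p$. By
Lemma~\ref{lem:doubly}(a), the formula $z_{f(x)}=fzf^{-1}$, for $f\in G$, defines
for every $y\in X$ an element $z_y$ whose only fixed point is $y$. The elements
$z_yz_w^{-1}$ with $y\ne w$ are nontrivial. By double transitivity they are
conjugate, so they have a common order $m>1$.

Since $n\equiv1\pmod p$, a Sylow $p$-subgroup containing $z$ has a fixed point,
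necessarily $x$. Hence it contains no other conjugate of $z$. By
Theorem~\ref{thm:Zp}, the group $N=O_{p'}(G)$ contains every $z_yz_w^{-1}$, so it
is transitive.

Let $r$ be a prime dividing $n$. The number of Sylow $r$-subgroups of $N$ is
prime to $p$, so $z$ normalizes one of them, say $R$. Then
\begin{equation}
\label{eq:R}
z_{a(x)}z^{-1}=a(za^{-1}z^{-1})\in R\qquad\text{for all }a\in R.
\end{equation}
As $r$ divides $[N:N_x]=n$, some $a\in R$ moves $x$. Hence $m$ is a power of
$r$. This determines $r$, so $n$ is a power of $r$. It follows that $N=RN_x$,
that is, $R$ is transitive. By \eqref{eq:R}, all the $z_yz_w^{-1}$ lie in $R$,
so they generate a nontrivial normal $r$-subgroup of $G$. Its center is a
nontrivial abelian normal subgroup of $G$, hence is regular. Now apply
Lemma~\ref{lem:doubly}(b) and Theorem~\ref{thm:structure}.
\end{proof}

If $e$ is even, we may take $p=2$, and the classification is not used. Under the
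hypothesis below, Theorem~\ref{thm:Zp} can be replaced by Jordan's elementary
theorem that a finite sharply doubly transitive group has a regular elementary
abelian normal subgroup \cite[\S7.6]{DM}.

\begin{pro}
\label{pro:elementary}
Suppose that $e$ divides none of the numbers $r^j+1$, where $r$ is a prime
divisor of $n$ and $j\geq0$. Then $X$ is of cyclic type.
\end{pro}

\begin{proof}[Proof without Theorem~\ref{thm:Zp}]
Let $Y$ be the subquandle generated by two distinct points $x$ and $y$. All
subquandles of this form have the same size, so any two distinct points of $Y$
generate $Y$. Hence the stabilizer of $Y$ in $G$ induces a sharply doubly
transitive group on $Y$. By Jordan's theorem we may regard $Y$ as a vector space
over a prime field $\F_r$, with origin $x$, so that this group consists of
affine maps and contains all translations. The restriction $\alpha$ of
$\varphi_x$ to $Y$ is linear, and it has order $e>2$ by
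Lemma~\ref{lem:doubly}(a) and the hypothesis with $j=0$. By \eqref{eq:conj},
$v\trid w=(1-\alpha)v+\alpha w$ on $Y$. Subspaces invariant under $\alpha$ are
subquandles, so $\alpha$ is irreducible. In particular $1-\alpha$ and $1+\alpha$
are invertible.

Let $L=\langle\varphi_v\mid v\in Y\rangle$. The kernel of its action on $Y$ is
central in $L$ by \eqref{eq:conj}. The elements of $L$ that induce translations
therefore form a nilpotent normal subgroup. Let $A$ be the Sylow $r$-subgroup of
this subgroup. It is normal in $L$, and it induces every translation, since
$\varphi_v\varphi_x^{-1}$ translates by $(1-\alpha)v$. Choosing $a\in A$ with
$a(x)=y$ gives $\varphi_x^{-1}\varphi_y=(\varphi_x^{-1}a\varphi_x)a^{-1}\in A$.

For each $w\in X$, the map $v\mapsto v\trid w$ fixes $w$, sends
$X\setminus\{w\}$ into itself and commutes with $G_w$. So it is surjective, and
hence injective. Thus the $r$-element $\varphi_x^{-1}\varphi_y$ has no fixed
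point in $X$, and $r$ divides $n$.

We claim that $A$ is abelian. Commutators in $A$ are central in $L$ and define
an $\alpha$-invariant biadditive map $Y\times Y\to[A,A]$. If $[A,A]\ne1$,
composing with a nonzero homomorphism $[A,A]\to\F_r$ gives a nonzero invariant
bilinear form on $Y$, which is nondegenerate by irreducibility. Then the set of
eigenvalues of $\alpha$ is closed under inversion. These eigenvalues are the
conjugates $\lambda^{r^j}$ of one element $\lambda$ of order $e$, so $e$ divides
some $r^j+1$. This contradiction proves the claim.

Write $\theta(b)=\varphi_xb\varphi_x^{-1}$. Take $b\in A$ with $w=b(x)\ne x$,
and put $c=\theta^{-1}(b)b$. Then $u=c(x)=(\alpha^{-1}+1)w\ne x$, and
\[
\varphi_x\varphi_u=\theta(c)\,\theta^2(c)^{-1}\varphi_x^2
=b\,\theta^2(b)^{-1}\varphi_x^2=\varphi_w^2.
\]
Let $K=\{\varphi_v\mid v\in X\}$, a set of $n$ elements. By double transitivity,
every product of two elements of $K$ is the square of an element of $K$, so
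$|KK|\leq n$. We finish with the usual argument for sets that do not grow under
multiplication. We have $\varphi_vK=KK$ for all $v\in X$. Hence the nontrivial
normal subgroup $T$ generated by the elements $\varphi_v^{-1}\varphi_{v'}$
satisfies $TK=K$. So $|T|\leq n$, and Lemma~\ref{lem:doubly}(b) applies.
\end{proof}

\end{document}
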